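\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GT}{\widehat{\mathrm{GT}}}
\newcommand{\GQ}{\mathrm{Gal}(\Qb/\Q)}
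\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title{Grothendieck--Teichm\"uller twists of modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute Galois group of $\Q$ can change a modular category in two ways: by conjugating its structure constants, or by twisting its associator and braiding through the Grothendieck--Teichm\"uller group. The expectation that the two operations agree goes back to Degiovanni. We prove that they give the same modular data, but that in general they give different categories and different invariants of closed $3$-manifolds. On the twisted double of any finite group, an element with cyclotomic character $\lambda$ raises the $3$-cocycle to the power $\lambda$ in the first case, and to the power $1/\lambda$ in the second. We also give a modular category with a twist that is not Galois conjugate to it at all. Finally, we show that the difference between the two operations is realised by Galois conjugation of vertex operator algebras. Using a pro-algebraic form of the twist, we express the module category of every conjugate of a strongly rational vertex operator algebra $V$ in terms of that of $V$. This confirms an expectation of Johnson-Freyd.
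\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

\subsection{Background and motivation}

The Moore--Seiberg equations have integer coefficients, and every modular fusion category $\cB$ can be defined over $\Qb$ \cite{ENO05}. Applying $\sigma\in\GQ$ to the structure constants therefore gives a new modular category ${}^\sigma\cB$, the \emph{Galois conjugate} of $\cB$.

The same equations present the Teichm\"uller groupoids, and $\GQ$ acts on the profinite completions of these groupoids. In genus zero this action is described by the embedding of $\GQ$ into the Grothendieck--Teichm\"uller group $\GT$ \cite{Dr90,Ih94}; for higher genus see \cite{NS00,LNS26,BR26}. Drinfeld introduced this group as a group of universal ways to change the associator and the braiding of a braided category. Hence there is a second category attached to $\cB$ and $\sigma$, the \emph{twist} $\cB^{[\sigma]}$.

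Degiovanni \cite{Dg94} proposed that the Galois action on Moore--Seiberg data reflects the Galois action on the Teichm\"uller tower; see also \cite{GW95,Ga07}. His proposal is a programme, and the precise form that we give it here is the following.
\begin{itemize}
\item[(A)] Is $\cB^{[\sigma]}\simeq{}^\sigma\cB$ for all $\cB$ and $\sigma$?
\end{itemize}

A third action appears when $\cB=\Rep(V)$ for a vertex operator algebra $V$, since one can conjugate $V$ itself. This does not change conformal weights, so it differs from both actions above. Johnson-Freyd \cite{JF18} computed it for orbifolds of holomorphic algebras, assuming that the orbifolds are regular, and found that the anomaly $\omega$ becomes $\sigma^2(\omega)$. He left the general case open, and suggested that up to issues of completion it should be governed by the Grothendieck--Teichm\"uller group.
\begin{itemize}
\item[(B)] Is $\Rep({}^\sigma V)$ determined by $\Rep(V)$, and if so, how?
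\end{itemize}
We answer (A) in the negative, and we answer (B) by a formula.

\subsection{Main results}

An element $\gamma=(\lambda,f)\in\GT$ has a cyclotomic character $\lambda\in\widehat\Z^\times$. The twist $\cB^{[\gamma]}$ is defined when the pure braid group representations of $\cB$ are \emph{bounded} (Definition~\ref{def:bounded}). This holds if they have finite image, and for any $\cB$ it holds over $\Qb_\ell$ for almost all primes $\ell$.

\subsubsection{Modular data}

At the level of modular data the answer to (A) is positive.

\begin{theorem}[Thm.~\ref{thm:data}]
Let $\cB$ be a bounded modular category, and let $\gamma\in\GT$ and $\sigma\in\GQ$ have the same cyclotomic character. Then $\cB^{[\gamma]}$ and ${}^\sigma\cB$ have the same $S$- and $T$-matrices.
\end{theorem}

\subsubsection{Twisted doubles}

For a finite group $G$ and a class $\omega$ in its third cohomology, write $\cZ(G,\omega)$ for the Drinfeld centre of $\mathrm{vec}_G^\omega$. Galois conjugation replaces $\omega$ by $\omega^\lambda$.

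\begin{theorem}[Thm.~\ref{thm:double},\; Thm.~\ref{thm:counter},\; Thm.~\ref{thm:orbit}]
Let $\gamma=(\lambda,f)\in\GT$.
\begin{enumerate}
\item For all $G$ and $\omega$ we have $\cZ(G,\omega)^{[\gamma]}\simeq\cZ(G,\omega^{1/\lambda})$.
\item If $\lambda^2\neq1$, there are $G$, $\omega$ and a closed $3$-manifold on which the Reshetikhin--Turaev invariants of $\cZ(G,\omega)^{[\gamma]}$ and $\cZ(G,\omega^\lambda)$ differ.
\item If $\lambda\not\equiv\pm1$ modulo some prime, there is a modular category $\cB$ such that $\cB^{[\gamma]}$ is not equivalent to any Galois conjugate of $\cB$.
\end{enumerate}
\end{theorem}

Part (3) shows that (A) cannot be rescued by a change of conventions, such as replacing $\sigma$ by $\sigma^{-1}$. The proof of (1) uses no formula for $f$. We show that twisting induces a natural operation on third cohomology, and that such operations are determined by cyclic groups. The groups in (2) are the metacyclic groups with which Mignard and Schauenburg \cite{MS21} showed that modular data do not determine a modular category, except that we allow a composite order for the quotient. Coloured links which separate their examples were found in \cite{BDGRTW19}.

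\subsubsection{Vertex operator algebras}

For $\sigma\in\Aut(\C)$ we extend Ihara's construction of the element $f_\sigma$ from algebraic functions to solutions of Fuchsian equations. This gives a twist $\Rep(V)^{[\sigma]}$ with no boundedness assumption. It agrees with the profinite twist when the braid group images are finite.

\begin{theorem}[Thm.~\ref{thm:voa},\; Cor.~\ref{cor:voa}]
For every strongly rational vertex operator algebra $V$ and every $\sigma\in\Aut(\C)$ there is a ribbon equivalence
\begin{equation}
\Rep({}^\sigma V)\;\simeq\;{}^\sigma\big(\Rep(V)^{[\sigma^{-1}]}\big)\ .
\end{equation}
In particular, $\Rep({}^\sigma V)$ depends only on $\sigma$ and $\Rep(V)$.
\end{theorem}

Thus, for this form of the twist, the equivalence in (A) does hold for $\Rep(V)$ when $V$ is defined over $\Q$. We do not know whether the $\ell$-adic and the pro-algebraic twists agree when the braid group images are infinite. None of our results depends on this.

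\subsection{Structure of the paper}

Section~\ref{sec:twists} defines the twist and shows that it commutes with passing to local modules. Section~\ref{sec:data} treats modular data. Section~\ref{sec:doubles} computes the twists of twisted doubles and gives the counterexamples. Section~\ref{sec:voa} is about vertex operator algebras.

\section{Twists of braided fusion categories}\label{sec:twists}

We recall Drinfeld's construction and check that it preserves modular categories (Proposition~\ref{prop:modular}). We then prove its compatibility with local modules (Proposition~\ref{prop:local}). Our reference for fusion categories is \cite{EGNO15}.

The ground field $\K$ is either $\C$ with the discrete topology or $\Qb_\ell$ with the $\ell$-adic topology. We fix an embedding $\Qb\subset\K$.

\subsection{Bounded categories and their twists}

Let $\cB$ be a braided fusion category with associator $a_{X,Y,Z}\colon(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ and braiding $c$. Write $M_{X,Y}=c_{Y,X}c_{X,Y}$ for the monodromy. By Vafa's theorem, the monodromies and any ribbon twist have finite order \cite[Sec.\,8.18]{EGNO15}.

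\begin{definition}\label{def:bounded}
The category $\cB$ is \emph{bounded} if, for all objects $X_1,\dots,X_n$, the image of the pure braid group $P_n$ in $\Aut(X_1\otimes\dots\otimes X_n)$ has compact closure.
\end{definition}

In this case the closure is profinite, so the action extends continuously to $\widehat P_n$. Over $\C$, bounded means that the images are finite.

\begin{example}\label{ex:bounded}
The categories $\cZ(G,\omega)$ have finite braid group images \cite{ERW08}. If $\cB$ is any braided fusion category over $\Qb$, then in chosen bases $a^{\pm1}$ and $c^{\pm1}$ are given by finitely many algebraic numbers. These are $\ell$-integral for almost all $\ell$, and for such $\ell$ the category is bounded over $\Qb_\ell$.
\end{example}

An element of $\GT$ is a pair $\gamma=(\lambda,f)$ subject to three relations. Here $\lambda=2m+1\in\widehat\Z^\times$, and $f$ lies in the closed commutator subgroup of the free profinite group on two generators. For bounded $\cB$, put
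\begin{equation}\label{eq:twist}
a^{[\gamma]}_{X,Y,Z}=a_{X,Y,Z}\circ f(x,y)\ ,\qquad
c^{[\gamma]}_{X,Y}=c_{X,Y}\circ M_{X,Y}^{\,m}\ ,
\end{equation}
where
\begin{equation}\label{eq:xy}
x=M_{X,Y}\otimes\id_Z\ ,\qquad
y=a_{X,Y,Z}^{-1}\circ(\id_X\otimes M_{Y,Z})\circ a_{X,Y,Z}\ .
\end{equation}
The defining relations of $\GT$ are equivalent to the pentagon and hexagon identities for \eqref{eq:twist}, read in the profinite braid groups \cite[Sec.\,4]{Dr90}.

\begin{definition}
The \emph{twist} $\cB^{[\gamma]}$ is the braided category with the same underlying category, tensor product and unitors as $\cB$, and with associator and braiding \eqref{eq:twist}.
\end{definition}

Naturality of $c$ gives $M_{Y,X}c_{X,Y}=c_{X,Y}M_{X,Y}$, and therefore
\begin{equation}\label{eq:power}
M^{[\gamma]}_{X,Y}=M_{X,Y}^{\,\lambda}\ ,\qquad c^{[\gamma]}_{X,X}=c_{X,X}^{\,\lambda}\ .
\end{equation}
Twisting commutes with Deligne products and leaves symmetric subcategories unchanged.

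\begin{lemma}\label{lem:lax}
A lax braided monoidal functor $(U,J)\colon\cA\to\cB$ between bounded categories is also a lax braided monoidal functor $\cA^{[\gamma]}\to\cB^{[\gamma]}$.
\end{lemma}

\begin{proof}
The morphism $(UX\otimes UY)\otimes UZ\to U((X\otimes Y)\otimes Z)$ built from $J$ intertwines the actions of $P_3$. By continuity it intertwines the actions of $\widehat P_3$, and so it commutes with $f(x,y)$. In the same way $J_{X,Y}$ commutes with $M^m$. The unit axioms are unchanged.
\end{proof}

\begin{proposition}\label{prop:modular}
The twist $\cB^{[\gamma]}$ is a braided fusion category, and it is non-degenerate if $\cB$ is. If $\theta$ is a ribbon twist on $\cB$, then $\theta^\lambda$ is a ribbon twist on $\cB^{[\gamma]}$.
\end{proposition}

\begin{proof}
By \cite[Thm.\,1.1]{EP24}, a simple object $X$ of a semisimple braided category with simple unit is rigid if $\one$ is a summand of some $Y\otimes X$ and $\dim\mathrm{End}(X^{\otimes n})<n!$ for some $n$. Both conditions depend only on the fusion rules, and they hold in $\cB$. So $\cB^{[\gamma]}$ is rigid. As $\lambda$ is a unit, \eqref{eq:power} shows that the two categories have the same transparent objects.

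In the identity $\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)M_{X,Y}$ the two factors on the right commute. Raising it to the power $\lambda$ shows that $\theta^\lambda$ is a balancing of $\cB^{[\gamma]}$. It is a ribbon twist because it acts by the same scalar on a simple object and on its dual.
\end{proof}

We always give the twist of a ribbon category the ribbon structure $\theta^\lambda$.

\subsection{Local modules}

Let $\cB$ be non-degenerate and let $A\in\cB$ be a connected \'etale algebra. The category $\cB_A^0$ of local $A$-modules is non-degenerate of Frobenius--Perron dimension $\FP(\cB)/\FP(A)^2$, and every braided tensor functor out of a non-degenerate category is fully faithful \cite[Sec.\,3]{DMNO13}. Computing dimensions in $\cB$, we also have
\begin{equation}\label{eq:fp}
\FP(L\otimes_AN)=\FP(L)\,\FP(N)/\FP(A)\ .
\end{equation}

\begin{proposition}\label{prop:local}
Let $\cB$ be bounded and non-degenerate, and let it contain $\Rep(G)$ as a braided fusion subcategory. Let $H\subset G$ be a subgroup and $A=\mathrm{Fun}(G/H)$. Then $\cB_A^0$ is bounded, and there is a braided equivalence
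\begin{equation}
(\cB_A^0)^{[\gamma]}\;\simeq\;(\cB^{[\gamma]})_A^0
\end{equation}
which is the identity on the subcategory $\Rep(G)_A\simeq\Rep(H)$.
\end{proposition}

\begin{proof}
Since $\Rep(G)$ is symmetric, $A$ is also a connected \'etale algebra in $\cB^{[\gamma]}$. The forgetful functor $U\colon\cB_A^0\to\cB$ is lax braided monoidal, with the projections $J\colon L\otimes N\to L\otimes_AN$ as structure morphisms. These are epimorphisms, so the braid group actions of $\cB^0_A$ are quotients of those of $\cB$, and $\cB_A^0$ is bounded.

By Lemma~\ref{lem:lax}, $U$ is a lax braided monoidal functor $(\cB_A^0)^{[\gamma]}\to\cB^{[\gamma]}$, and it sends the unit to the algebra $A$. Its associativity axiom makes each $UL$ an $A$-module. This module is local, because $J$ intertwines monodromies and the unit is transparent. The same axioms show that $J$ factors through the relative tensor product $\otimes_A'$ of $\cB^{[\gamma]}$. We obtain a lax braided monoidal functor to $(\cB^{[\gamma]})_A^0$ which preserves the unit, and whose structure morphisms
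\begin{equation}
UL\otimes_A'UN\longrightarrow U(L\otimes_AN)
\end{equation}
are epimorphisms. The categories $\cB$ and $\cB^{[\gamma]}$ have the same Grothendieck ring, so by \eqref{eq:fp} source and target have the same dimension. Hence these morphisms are invertible.

We thus have a braided tensor functor between non-degenerate categories of the same dimension, which must be an equivalence. On modules that lie in $\Rep(G)$ no structure morphism has been changed.
\end{proof}

\section{Modular data}\label{sec:data}

The twist changes the duality morphisms, and hence the quantum dimensions, in a way that involves $f$. We avoid computing this change by showing that the dimensions are determined by data which the twist does control (Lemma~\ref{lem:dims}).

For a modular category, write $d_X$ and $\theta_X$ for the dimension and the twist of a simple object $X$, and put
\begin{equation}\label{eq:s}
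s_{XY}=\mathrm{Tr}(M_{X,Y})=\theta_X^{-1}\theta_Y^{-1}\sum_ZN_{XY}^Z\,\theta_Z\,d_Z\ .
\end{equation}
Let $t_X^Z$ be the ordinary trace of $c_{X,X}$ on the vector space $\Hom(Z,X\otimes X)$.

\begin{theorem}\label{thm:data}
Let $\cB$ be a modular category over $\Qb$ which is bounded over $\K$. Let $\gamma\in\GT$ and $\sigma\in\GQ$ both have cyclotomic character $\lambda$. Then $\cB^{[\gamma]}$ has twists $\sigma(\theta_X)$ and $S$-matrix $(\sigma(s_{XY}))$.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:dims}
Two modular categories with the same fusion rules, the same twists $\theta_X$ and the same traces $t_X^Z$ have the same dimensions.
\end{lemma}

\begin{proof}
We use the following standard facts \cite[Ch.\,8]{EGNO15}. Put $D=\sum_Xd_X^2$ and $\tau^\pm=\sum_X\theta_X^{\pm1}d_X^2$. The fusion algebra is semisimple with characters $\chi_Z(X)=s_{XZ}/d_Z$, and
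\begin{equation}\label{eq:standard}
\tau^+\tau^-=D\ ,\qquad \sum_Xs_{XY}s_{X^*Y}=D\ ,\qquad
\sum_X\theta_X^{\pm1}d_Xs_{XZ}=\tau^\pm\theta_Z^{\mp1}d_Z\ .
\end{equation}
Moreover $s_{XY}s_{XZ}=d_X\sum_WN_{YZ}^Ws_{XW}$ and $\mathrm{Tr}(M_{Y,Z}^{-1})=s_{Y^*Z}$. Together with \eqref{eq:s} and \eqref{eq:standard}, these give
\begin{equation}\label{eq:sts}
\sum_X\theta_Xs_{XY}s_{XZ}=\frac{\tau^+s_{Y^*Z}}{\theta_Y\theta_Z}\ ,\qquad
\sum_X\theta_X^{-1}s_{XY}s_{XZ}=\tau^-\theta_Y\theta_Z\,s_{YZ}\ .
\end{equation}

Use primes for the second category. Its dimension function is a character of the fusion algebra, so $d'=\chi_Y$ for some simple $Y$. By \eqref{eq:standard}, $D'=D/d_Y^2$. Consider the elements $\Omega^\pm=\sum_X\theta_X^{\pm1}d'_X\,X$ of the fusion algebra. Applying \eqref{eq:standard} in the second category gives $\chi'_Z(\Omega^+\Omega^-)=D'$ for all $Z$, and so $\Omega^+\Omega^-=D'\cdot\one$. On the other hand, \eqref{eq:sts} in the first category gives
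\begin{equation}
\chi_Z(\Omega^+\Omega^-)=\frac{D}{d_Y^2}\,\chi_Z(Y)\,\chi_Z(Y^*)\ .
\end{equation}
Hence $\chi_Z(Y\otimes Y^*)=1$ for all $Z$, that is, $Y$ is invertible.

It follows that $d'_X=\varepsilon_Xd_X$, where $\varepsilon_X$ is the scalar by which $M_{X,Y}$ acts. By the hexagon identity, $\varepsilon_Z=\varepsilon_X\varepsilon_W$ whenever $Z\subset X\otimes W$. Both $d$ and $d'$ are invariant under duality, so $\varepsilon_X=\varepsilon_{X^*}=\varepsilon_X^{-1}$. Thus $\varepsilon_Z=1$ for all $Z\subset X\otimes X$. Taking the quantum trace of $c_{X,X}$ in both categories, we get
\begin{equation*}
\theta_Xd'_X=\sum_Zt_X^Zd'_Z=\sum_Zt_X^Zd_Z=\theta_Xd_X\ .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:data}]
The modular categories $\cB^{[\gamma]}$ and ${}^\sigma\cB$ have the fusion rules of $\cB$. The twists and the eigenvalues of $c_{X,X}$ are roots of unity, and in both categories they are raised to the power $\lambda$; see \eqref{eq:power}. So the dimensions agree by Lemma~\ref{lem:dims}, and the $S$-matrices agree by \eqref{eq:s}.
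\end{proof}

\section{Twisted doubles}\label{sec:doubles}

We compute the twist of $\cZ(G,\omega)$ for every finite group (Theorem~\ref{thm:double}), and then separate it from the Galois conjugate in Sections~\ref{sec:example} and~\ref{sec:orbit}. Twisted doubles carry their canonical ribbon structure, for which all dimensions are positive integers.

\subsection{The action on third cohomology}

Let $\cB$ be a non-degenerate braided fusion category of Frobenius--Perron dimension $|G|^2$, with a braided embedding of $\Rep(G)$. Its de-equivariantisation is a $G$-crossed braided category with one simple object in each degree, and the associator of this category is a class $\omega\in H^3(G;\K^\times)$. The following facts are known \cite[Sec.\,4.4]{DGNO10}, \cite{ENO10,LKW17}.
\begin{itemize}
\item The class $\omega$ is the unique class for which $\cB\simeq\cZ(G,\omega)$ compatibly with the embeddings of $\Rep(G)$.
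\item The Deligne product corresponds to the external product $\omega\times\omega'$ on $G\times G'$.
\item Passing to local modules over $\mathrm{Fun}(G/H)$ corresponds to restricting $\omega$ to $H$.
\end{itemize}

\begin{theorem}\label{thm:double}
For every finite group $G$, every $\omega\in H^3(G;\K^\times)$ and every $\gamma=(\lambda,f)\in\GT$, there is a ribbon equivalence
\begin{equation}
\cZ(G,\omega)^{[\gamma]}\;\simeq\;\cZ(G,\omega^{1/\lambda})
\end{equation}
which is compatible with the embeddings of $\Rep(G)$.
\end{theorem}

By Proposition~\ref{prop:modular} and the first fact above, there is a unique class $\Phi(\omega)$ with $\cZ(G,\omega)^{[\gamma]}\simeq\cZ(G,\Phi(\omega))$ under $\Rep(G)$. We identify $\Phi$ in three lemmas.

\begin{lemma}\label{lem:natural}
The map $\Phi$ is a group homomorphism, and it commutes with pullback along every homomorphism of finite groups.
\end{lemma}

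\begin{proof}
It commutes with external products because twisting commutes with Deligne products. By Proposition~\ref{prop:local} it commutes with pullback along injective homomorphisms. Restricting $\omega\times\omega'$ to the diagonal gives $\Phi(\omega\omega')=\Phi(\omega)\Phi(\omega')$, and in particular $\Phi(1)=1$. For any $\varphi\colon H\to G$, the class $\varphi^*\omega$ is the pullback of $1\times\omega$ along the injective map $(\id,\varphi)\colon H\to H\times G$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
If $G$ is cyclic, then $\Phi(\omega)=\omega^{1/\lambda}$.
\end{lemma}

\begin{proof}
Let $G=\langle t\rangle$ have order $n$. Then $\cZ(G,\omega)$ is pointed. The degree of a simple object $X$ is the element $g\in G$ with $M_{X,\psi}=\psi(g)$ for all characters $\psi\in\Rep(G)$. There is an isomorphism $e\colon H^3(G;\K^\times)\to\mu_n$ such that
\begin{equation}
c_{X,X}^{\,n}=e(\omega)^{j^2}\qquad\text{for $X$ of degree }t^j\ ,
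\end{equation}
see e.g.~\cite{CGR00}. Take $X$ of degree $t$. By \eqref{eq:power}, in the twisted category $X$ has degree $t^\lambda$ and self-braiding $c_{X,X}^\lambda$. Hence $e(\Phi(\omega))^{\lambda^2}=e(\omega)^\lambda$.
\end{proof}

Third cohomology is not detected by cyclic subgroups. Natural operations on it are nevertheless determined by cyclic groups.

\begin{lemma}\label{lem:operations}
Let $\Psi$ be a natural endomorphism of the functor $H^3(-;\Q/\Z)$ on finite groups. If $\Psi$ vanishes on cyclic groups, then $\Psi=0$.
\end{lemma}

\begin{proof}
We have $H^3(G;\Q/\Z)=\Hom(H_3(G;\Z),\Q/\Z)$. Fix $\omega\in H^3(G;\Q/\Z)$ and $z\in H_3(G;\Z)$. Let $C$ be cyclic of order $|G|$, let $z_0$ generate $H_3(C;\Z)$, and choose $\alpha\in H^3(C;\Q/\Z)$ with $\alpha(z_0)=\omega(z)$.

The sum of the images of $z$ and $z_0$ in $H_3(G\times C;\Z)$ is represented by a map from a closed connected oriented $3$-manifold. Every such manifold receives a map of degree one from a hyperbolic surface bundle over the circle \cite{BW96}. So there are such a bundle $N$, with fundamental group $\pi$, and homomorphisms $\varphi\colon\pi\to G$ and $\psi\colon\pi\to C$ with
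\begin{equation}
\varphi_*[N]=z\ ,\qquad\psi_*[N]=z_0\ .
\end{equation}
As $N$ is aspherical, evaluation on $[N]$ identifies $H^3(\pi;\Q/\Z)$ with $\Q/\Z$. Hence $\varphi^*\omega=\psi^*\alpha$.

The group $\pi$ is an extension of $\Z$ by a surface group, so it is good in the sense of Serre \cite[Sec.\,3]{GJZ08}. This means that its cohomology with finite coefficients is the direct limit of the cohomology of its finite quotients. The same then holds with coefficients $\Q/\Z$, since $N$ is a finite complex. Therefore $\varphi$ and $\psi$ factor through a finite quotient $H$ of $\pi$ on which $\varphi^*\omega=\psi^*\alpha$ already holds. On $H$ we get
\begin{equation}
\varphi^*\Psi(\omega)=\Psi(\varphi^*\omega)=\Psi(\psi^*\alpha)=\psi^*\Psi(\alpha)=0\ .
\end{equation}
Evaluating on the image of $[N]$ gives $\Psi(\omega)(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Identify the roots of unity in $\K$ with $\Q/\Z$. By Lemmas~\ref{lem:natural} and~\ref{lem:cyclic}, Lemma~\ref{lem:operations} applies to $\omega\mapsto\Phi(\omega)\,\omega^{-1/\lambda}$. This gives a braided equivalence. By Theorem~\ref{thm:data} the dimensions of the twisted category are still positive integers, so the equivalence is ribbon.
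\end{proof}

The theorem extends to all categories with a Tannakian subcategory. For $\cB$ as in Proposition~\ref{prop:local}, let $\cB^\omega$ be the category of local modules in $\cB\boxtimes\cZ(G,\omega)$ over the functions on $(G\times G)/G$. It arises from $\cB$ by multiplying the associator of the associated $G$-crossed braided category by $\omega$ \cite{ENO10}. Proposition~\ref{prop:local} and Theorem~\ref{thm:double} give:

\begin{corollary}
There is a braided equivalence $(\cB^\omega)^{[\gamma]}\simeq(\cB^{[\gamma]})^{\omega^{1/\lambda}}$.
\end{corollary}

\subsection{Example: $G=\F_q\rtimes\Z/n\Z$}\label{sec:example}

Let $n\geq3$, let $q\equiv1\bmod n$ be a prime, and let $r\in\F_q^\times$ have order $n$. Let $G=\F_q\rtimes C$, where $C=\langle t\rangle$ has order $n$ and $t$ acts by $r$. Let $\omega$ be the inflation to $G$ of a generator $\alpha$ of $H^3(C;\K^\times)$.

Since $r-2+r^{-1}=(r-1)^2/r\neq0$, there is an integer $k\neq0$ such that
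\begin{equation}
\Delta(T)=1+k\,(T-2+T^{-1})
\end{equation}
has the roots $r^{\pm1}$ modulo $q$. Let $K$ be a twist knot with Alexander polynomial $\Delta$. Its Alexander module is $\Z[T^{\pm1}]/(\Delta)$. Let $N$ be the result of $n$-surgery on $K$, and write $Z_u(N)$ for the Reshetikhin--Turaev invariant of $N$ for the category $\cZ(G,\omega^u)$.

\begin{proposition}\label{prop:dw}
There is a primitive $n$-th root of unity $\zeta$ such that, for all $u$,
\begin{equation}\label{eq:dw}
nq\,Z_u(N)=1-q+q\sum_{j\in\Z/n\Z}\zeta^{uj^2}+2q(q-1)\,\zeta^u\ .
\end{equation}
\end{proposition}

\begin{proof}
By \cite{TV17}, $Z_u(N)$ is the Dijkgraaf--Witten invariant
\begin{equation}
Z_u(N)=\frac1{|G|}\sum_{\varphi\colon\pi_1N\to G}\langle\varphi^*\omega^u,[N]\rangle\ .
\end{equation}
The group $H_1(N)$ is cyclic of order $n$, generated by the meridian. Let $\psi_j\colon\pi_1N\to C$ send the meridian to $t^j$. There is a map of degree one from $N$ to the lens space obtained by $n$-surgery on the unknot, and it preserves the meridian. So $\zeta=\langle\psi_1^*\alpha,[N]\rangle$ is primitive. The endomorphism $t\mapsto t^j$ acts on $H_3(C;\Z)$ by $j^2$, and hence $\langle\psi_j^*\alpha,[N]\rangle=\zeta^{j^2}$.

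The lifts of $\psi_j$ to $G$ are the $1$-cocycles of $\pi_1N$ with values in the module $\F_q(r^j)$, on which the meridian acts by $r^j$. For $j=0$ there is one lift, since $q\nmid n$. For $j\neq0$ there are $q\cdot|H^1(N;\F_q(r^j))|$ lifts. The core of the surgery torus is homotopic to the meridian, so this solid torus and its boundary are acyclic for $\F_q(r^j)$. By the Mayer--Vietoris sequence, we may compute $H^1$ on the knot complement. There it is the space of $\Z[T^{\pm1}]$-linear maps from the Alexander module to $\F_q(r^j)$. This space has dimension one if $j=\pm1$, and it is zero otherwise. Summing over $j$ gives \eqref{eq:dw}.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $\gamma=(\lambda,f)\in\GT$ with $\lambda^2\not\equiv1\bmod n$. Then the invariants of $N$ for $\cZ(G,\omega)^{[\gamma]}$ and for $\cZ(G,\omega^\lambda)$ differ.

Consequently, an element $\sigma\in\GQ$ satisfies $\cB^{[\sigma]}\simeq{}^\sigma\cB$ for all twisted doubles $\cB$ if and only if its cyclotomic character satisfies $\lambda^2=1$.
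\end{theorem}

\begin{proof}
By Theorem~\ref{thm:double} we must compare $u=1/\lambda$ with $u=\lambda$. The substitution $j\mapsto\lambda j$ shows that the two Gauss sums in \eqref{eq:dw} agree. Hence
\begin{equation}
Z_\lambda(N)-Z_{1/\lambda}(N)=\frac{2(q-1)}{n}\,\big(\zeta^\lambda-\zeta^{1/\lambda}\big)\neq0\ .
\end{equation}
If $\lambda^2\neq1$ in $\widehat\Z^\times$, this applies for some $n\geq 3$. If $\lambda^2=1$, then $\omega^{1/\lambda}=\omega^\lambda$ for every class $\omega$.
\end{proof}

\begin{example}
Take $n=5$, $q=11$ and $r=9$. Then $G$ has order $55$, and $\cZ(G,\omega)$ is one of the rank $49$ categories of \cite{MS21}. We can choose $k=-1$, so that $N$ is the $5$-surgery on the figure-eight knot. For $\lambda\equiv2\bmod5$, the two invariants differ by $4(\zeta^2-\zeta^3)$.
\end{example}

\subsection{Twists outside the Galois orbit}\label{sec:orbit}

The twist of a twisted double is still a Galois conjugate, although by the inverse element. This fails in general.

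Let $p\geq5$ be a prime, and let $\cA_p$ be the integer-spin part of the category of $\mathfrak{sl}_2$ at level $p-2$. It is modular. The Frobenius--Perron dimensions of its simple objects are $\sin(j\pi/p)/\sin(\pi/p)$ for $1\leq j\leq(p-1)/2$. These are distinct algebraic units, so only the first one is rational. The twist of the spin-one object is a primitive $p$-th root of unity.

\begin{theorem}\label{thm:orbit}
Let $G$ and $\omega$ be as in Section~\ref{sec:example} with $n=p$. Put $\cB=\cA_p\boxtimes\cZ(G,\omega)$, and choose $\ell$ such that $\cB$ is bounded over $\Qb_\ell$. If $\gamma=(\lambda,f)\in\GT$ has $\lambda\not\equiv\pm1\bmod p$, then $\cB^{[\gamma]}$ is not ribbon equivalent to any Galois conjugate of $\cB$.
\end{theorem}

\begin{proof}
Suppose that for some $\sigma$, with cyclotomic character $\mu$, there is a ribbon equivalence
\begin{equation}
\cA_p^{[\gamma]}\boxtimes\cZ(G,\omega)^{[\gamma]}\;\simeq\;{}^\sigma\!\cA_p\boxtimes\cZ(G,\omega^\mu)\ .
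\end{equation}
On both sides, the second factor is spanned by the simple objects of rational Frobenius--Perron dimension, and the first factor is its centraliser. So the equivalence preserves both factors. On the first factor it fixes every simple object, as their dimensions are distinct. Comparing the twists of the spin-one object gives $\mu\equiv\lambda\bmod p$. The equivalence of the second factors now contradicts Theorem~\ref{thm:counter}.
\end{proof}

For $p=5$ and $q=11$, the category $\cB$ has rank $98$.

\section{Galois conjugates of vertex operator algebras}\label{sec:voa}

Throughout this section we work over $\C$ and fix $\sigma\in\Aut(\C)$, with cyclotomic character $\lambda=2m+1$. We define $f_\sigma(x,y)$ without a boundedness assumption (Lemma~\ref{lem:f}) and use it to answer question (B) (Theorem~\ref{thm:voa} and Corollary~\ref{cor:voa}).

\subsection{A pro-algebraic form of the twist}

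The construction follows the definition of $f_\sigma$ by Puiseux series in \cite{Ih94}. The idea of conjugating a local system through its differential equation also appears in \cite{Si93}.

Let $\cR$ be the space of functions on the interval $(0,1)$ which continue to multivalued holomorphic functions on $\C\setminus\{0,1\}$, such that
\begin{itemize}
\item the branches span a finite-dimensional space;
\item every branch has a convergent Puiseux expansion at each of $0$, $1$ and $\infty$.
\end{itemize}
Here Puiseux series may have finitely many terms with negative exponent. The space $\cR$ is closed under differentiation and under multiplication by polynomials.

\begin{lemma}
Let $i\in\{0,1\}$. Applying $\sigma$ to the coefficients of the expansion in $z$ (for $i=0$) or in $1-z$ (for $i=1$) defines a $\sigma$-semilinear bijection $\sigma_i$ of $\cR$.
\end{lemma}

\begin{proof}
By the Wronskian construction, the branches of an element of $\cR$ span the solution space of a monic operator $L\in\C(z)[\partial_z]$. This operator has a basis of formal Puiseux solutions at $0$, $1$ and $\infty$, and a basis of formal power series solutions at every other point. These properties pass to $\sigma(L)$. An operator with these properties is Fuchsian, so its formal solutions converge, and its solutions lie in $\cR$. The inverse map is given by $\sigma^{-1}$.
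\end{proof}

The bijection $F_\sigma=\sigma_1\circ\sigma_0^{-1}$ of $\cR$ is $\C[z]$-linear and commutes with $\partial_z$.

Let $E$ be a finite-dimensional vector space with automorphisms $x$ and $y$ such that $x$, $y$ and $xy$ have finite order. Let $\mathrm{Sol}(E)$ be the set of all $Q\in E\otimes\cR$ whose anticlockwise continuation around $0$ is $yQ$, and around $1$ is $xQ$.

\begin{lemma}\label{lem:f}
There is a unique $f_\sigma(x,y)\in\mathrm{GL}(E)$ such that
\begin{equation}\label{eq:f}
(\id_E\otimes F_\sigma)\,Q=f_\sigma(x,y)\,Q\qquad\text{for all }Q\in\mathrm{Sol}(E)\ .
\end{equation}
It is natural with respect to linear maps which intertwine $x$ and $y$.
\end{lemma}

\begin{proof}
By the Riemann--Hilbert correspondence \cite{De70}, and because algebraic vector bundles on $\C\setminus\{0,1\}$ are trivial, there is an invertible matrix function $\Xi$ of moderate growth with the prescribed monodromy. The three local monodromies have finite order, so no logarithms occur and the columns of $\Xi$ lie in $\mathrm{Sol}(E)$.

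The matrix $B=\Xi^{-1}\partial_z\Xi$ is single-valued and of moderate growth, hence rational. For the same reason $\Xi^{-1}Q$ is rational for every $Q\in\mathrm{Sol}(E)$. Now $F_\sigma\Xi$ satisfies the same equation $\partial_z\Xi=\Xi B$ as $\Xi$, and so it equals $g\,\Xi$ for a constant matrix $g$. This matrix is invertible because $F_\sigma$ is injective, and it satisfies \eqref{eq:f} by $\C[z]$-linearity. Uniqueness and naturality hold because the columns of $\Xi(z)$ span $E$.
\end{proof}

\begin{remark}\label{rem:ihara}
If $x$ and $y$ generate a finite group, then the functions in $\mathrm{Sol}(E)$ are algebraic. On algebraic functions, $F_\sigma$ is by definition Ihara's element $f(u,v)$ for $\sigma|_{\Qb}$, where we let the generators $u$ and $v$ act by clockwise continuation around $0$ and $1$. Then $f(u,v)Q=f(y,x)^{-1}Q=f(x,y)Q$, by the first relation of $\GT$. So Lemma~\ref{lem:f} extends the profinite construction. The opposite orientation convention conjugates the embedding $\GQ\to\GT$ by complex conjugation, and it does not change $\lambda$.
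\end{remark}

In a braided fusion category, the automorphisms $x$ and $y$ of \eqref{eq:xy} have finite order. So does $xy$, since it is conjugate to the product of the central full twist of three strands and an inverse monodromy. Applying Lemma~\ref{lem:f} to multiplicity spaces, we obtain an automorphism $f_\sigma(x,y)$ of $(X\otimes Y)\otimes Z$. We write $\cB^{[\sigma]}$ for $\cB$ with the structure morphisms \eqref{eq:twist} for $f=f_\sigma$, and with the twist $\theta^\lambda$. By naturality, this construction respects ribbon equivalences. For $\cB=\Rep(V)$, the next theorem shows in particular that it is again a modular category.

\subsection{The module category of a conjugate}

A vertex operator algebra $V$ is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. Then all conformal weights are rational \cite{DLM00}, and $\Rep(V)$ is a modular category \cite{Hu08}. We recall how its structure is defined \cite{Hu05,Hu08}, \cite[Sec.\,3.3]{CKM24}.

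The tensor product $W_1\boxtimes W_2$ is the target of a universal intertwining operator $\cY$. The twist is $e^{2\pi iL_0}$. The braiding and the monodromy are determined by
\begin{subequations}
\begin{align}
c\,\cY(w_1,z)w_2&=e^{zL_{-1}}\cY(w_2,e^{\pi i}z)w_1\ ,\label{eq:voa-c}\\
M\,\cY(w_1,z)w_2&=\cY(w_1,e^{2\pi i}z)w_2\ .\label{eq:voa-m}
\end{align}
\end{subequations}
For the associator, fix a weight $h$, let $\mathrm{pr}_h$ be the projection to that weight, and for $w_i\in W_i$ put
\begin{equation}
P=\mathrm{pr}_h\,\cY(w_1,1)\cY(w_2,z)w_3\ ,\qquad
I=\mathrm{pr}_h\,\cY\big(\cY(w_1,1-z)w_2,z\big)w_3\ .
\end{equation}
Here $P$ is a Puiseux series in $z$. We regard $I$ as a Puiseux series in $1-z$, by expanding the powers of $z=1-(1-z)$ binomially. Both series converge on $(\frac12,1)$, and the associator is determined by $P=a\,I$. As the $w_i$ vary, the values of $I$ span the weight-$h$ space $E$ of $(W_1\boxtimes W_2)\boxtimes W_3$.

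The function $Q=I=a^{-1}P$ continues analytically to $\C\setminus\{0,1\}$. By \eqref{eq:voa-m}, its monodromy is $y$ around $0$ and $x$ around $1$. Near $\infty$, the commutativity of intertwining operators expresses it as a linear image of $\mathrm{pr}_h\,\cY(w_2,z)\cY(w_1,1)w_3$, which is a Puiseux series in $1/z$. Hence $Q\in\mathrm{Sol}(E)$.

For a vertex operator algebra $U$, its conjugate is ${}^\sigma U=\C\otimes_\sigma U$. It is strongly rational if $U$ is, because all the conditions are algebraic.

\begin{theorem}\label{thm:voa}
Let $U$ be strongly rational. Then $W\mapsto{}^\sigma W$ is an equivalence of ribbon categories
\begin{equation}
{}^\sigma\Rep(U)\;\simeq\;\Rep({}^\sigma U)^{[\sigma]}\ .
\end{equation}
\end{theorem}

\begin{proof}
Put $V={}^\sigma U$. Modules and intertwining operators are defined by identities between formal series with rational exponents. So conjugation identifies those of $U$ with those of $V$, and it preserves weights. We may therefore take ${}^\sigma W_1\boxtimes{}^\sigma W_2={}^\sigma(W_1\boxtimes W_2)$, with the conjugate intertwining operator. The unitors then correspond. It remains to compare twists, braidings and associators.

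For the twists, $\sigma(e^{2\pi ih})=(e^{2\pi ih})^\lambda$ for rational $h$. For the braidings, we apply $\sigma$ to \eqref{eq:voa-c} for $U$, and then use \eqref{eq:voa-c} and \eqref{eq:voa-m} for $V$:
\begin{equation}
\begin{split}
\sigma(c_U)\,\cY(w_1,z)w_2&=e^{zL_{-1}}\cY(w_2,e^{\pi i\lambda}z)w_1\\
&=c_V\,\cY(w_1,e^{2\pi im}z)w_2=c_VM_V^m\,\cY(w_1,z)w_2\ .
\end{split}
\end{equation}

For the associators, the series $P_V$ and $I_V$ arise from $P_U$ and $I_U$ by conjugating coefficients. For $I$ this uses that the binomial coefficients involved are rational. Write $\sigma_i$ also for the map $E_U\otimes\cR\to E_V\otimes\cR$ which conjugates both factors. Then
\begin{equation}
Q_V=\sigma_1(Q_U)\ ,\qquad a_VQ_V=\sigma_0(a_UQ_U)=\sigma(a_U)\,\sigma_0(Q_U)\ .
\end{equation}
By the first identity and \eqref{eq:f},
\begin{equation}
\sigma_0(Q_U)=(\id\otimes F_\sigma^{-1})\,Q_V=f_\sigma(x,y)^{-1}Q_V\ ,
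\end{equation}
where $x$ and $y$ are formed in $\Rep(V)$. The values of the functions $Q_V$ span $E_V$, so the second identity gives $\sigma(a_U)=a_V\circ f_\sigma(x,y)$ on each weight space. By the naturality in Lemma~\ref{lem:f}, the operator $f_\sigma(x,y)$ on a weight space is the restriction of the module automorphism defined through multiplicity spaces. This proves \eqref{eq:twist}.
\end{proof}

\begin{corollary}\label{cor:voa}
Let $V$ be strongly rational.
\begin{enumerate}
\item We have $\Rep({}^\sigma V)\simeq{}^\sigma\big(\Rep(V)^{[\sigma^{-1}]}\big)$. In particular, $\Rep({}^\sigma V)$ depends only on $\sigma$ and on the ribbon category $\Rep(V)$.
\item If ${}^\sigma V\cong V$, for instance if $V$ has a form over $\Q$, then $\Rep(V)^{[\sigma]}\simeq{}^\sigma\Rep(V)$.
\item If $\Rep(V)\simeq\cZ(G,\omega)$, then $\Rep({}^\sigma V)\simeq\cZ(G,\omega^{\lambda^2})$.
\end{enumerate}
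\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:voa} to the algebra ${}^\sigma V$ and the automorphism $\sigma^{-1}$. For (2), apply it to $V$ and $\sigma$. For (3), Remark~\ref{rem:ihara} and Theorem~\ref{thm:double} show that twisting by $\sigma^{-1}$ replaces $\omega$ by $\omega^\lambda$. Conjugating by $\sigma$ then gives $\omega^{\lambda^2}$.
\end{proof}

\begin{remark}
For holomorphic orbifolds, the exponent $\lambda^2$ in (3) is due to Johnson-Freyd \cite{JF18}. Our proof shows that one factor $\lambda$ comes from the coefficients and the other from the Grothendieck--Teichm\"uller group. By (2) and Theorem~\ref{thm:counter}, if $n\nmid24$ then no strongly rational vertex operator algebra with a form over $\Q$ has the category of Section~\ref{sec:example} as its module category.
\end{remark}

\end{document}
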